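# $C^0$-rigidity of Poisson brackets of every order, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Polterovich proved that $\max\{F,G\}$ is lower semicontinuous in the uniform norm. We extend this theorem to iterated brackets of any length $N$ in any number of functions. In particular, the sum of the norms of all brackets of length $N$ is lower semicontinuous, with Hölder exponent $2/(3(N-1))$. We show that this exponent cannot be improved in general. For $N=2$ we also find the exact leading term of the modulus of semicontinuity at nondegenerate maxima. These results answer questions of Entov–Polterovich–Rosen, Entov–Polterovich and Buhovsky.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold without boundary. All functions on $M$ are smooth and compactly supported, $\|\cdot\|$ is the uniform norm, and $\{F,G\}=dF(X_G)$. The *degree* of a Lie monomial is its number of letters. For $\mathbf F=(F_1,\dots,F_k)$ put $\|\mathbf F\|=\max_i\|F_i\|$ and
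$$Q_N(\mathbf F)=\sum_T\|T(\mathbf F)\|,$$
where $T$ runs over the Lie monomials of degree $N$ in $k$ letters.

### Previous results

**The ordinary bracket.** Following Cardin–Viterbo [CV] and Zapolsky [Z], Entov and Polterovich [EP1] proved that $\max\{F,G\}$ is $C^0$-lower semicontinuous. That is,
$$\Upsilon(\varepsilon):=\max\{F,G\}-\inf_{\|F'-F\|,\|G'-G\|\le\varepsilon}\max\{F',G'\}$$
tends to $0$ with $\varepsilon$. At a maximum point $x$ of $P=\{F,G\}$ put
$$\Delta(x)=-\{\{P,F\},F\}(x)-\{\{P,G\},G\}(x).$$
Buhovsky [B, §1.1] proved $\limsup\varepsilon^{-2/3}\Upsilon\le6\Delta(x)^{1/3}$. For a unique nondegenerate maximum he also proved $\liminf\varepsilon^{-2/3}\Upsilon\ge\frac13\Delta(x)^{1/3}$. He left the optimal constant open.

**The double bracket.** By [EP2], the functional
$$\Psi(F,G)=\max\{\{F,G\},F\}+\max\{\{F,G\},G\}$$
is lower semicontinuous with rate $\varepsilon^{1/3}$, although neither summand is lower semicontinuous. The functional $Q_3(F,G)$ is lower semicontinuous too. Question 1.4 of [EP2] asks whether the exponent $1/3$ is sharp, and $1/2$ is proposed there as an alternative.

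**Higher brackets.** A single bracket of three functions is not rigid [EP1]. For $N\ge4$, $C^0$-stable lower bounds for $Q_N(F,G)$ were obtained in [EP2, EPR]; see also [H] for related results. Semicontinuity in this range is described in [EP2, §6] as "almost completely out of reach", and for $Q_N$ it is posed as a problem in [EPR, §1.4]. I know of no later progress on these three questions.

### New results

If $M$ is open, we fix an arbitrary relatively compact open set $U$ containing the supports of the given functions, and consider perturbations supported in $U$. Constants may depend on $U$.

**Theorem A.** *Let $N\ge2$ and $P=\{R,S\}$, where $R,S$ are homogeneous Lie polynomials in $k$ letters, each of degree at most $N-1$. For every $\mathbf F$ there is $C$ such that for all $\mathbf F'$,*
$$\max P(\mathbf F')\ \ge\ \max P(\mathbf F)-C\Big(\|\mathbf F'-\mathbf F\|\,\big(1+Q_N(\mathbf F')\big)^{N-2}\Big)^{\frac{2}{3(N-1)}}.$$
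*If $\deg R=1$, the restriction on supports is unnecessary.*

The case $N=2$ is the main theorem of [EP1], with Buhovsky's rate. For general $N$, the theorem applies to every monomial of degree $N$.

**Corollary B.** *For all $N,k\ge2$, the functional $Q_N$ is $C^0$-lower semicontinuous, and*
$$Q_N(\mathbf F')\ge Q_N(\mathbf F)-C(\mathbf F)\,\|\mathbf F'-\mathbf F\|^{\frac2{3(N-1)}}.$$
*The same holds for $\sum c_T\|T(\mathbf F)\|$, with $c_T>0$, summed over any set of monomials spanning the Lie polynomials of degree $N$.*

*Proof.* We may assume that the functional is smaller at $\mathbf F'$ than at $\mathbf F$. This bounds $Q_N(\mathbf F')$. Now apply Theorem A to each $\pm T$. ∎

For the spanning set of monomials $\{F_{i_1},\{F_{i_2},\dots\}\}$, no restriction on supports is needed.

**Theorem C (sharpness).**

(i) *Let $N,k\ge3$ and $\dim M\ge2N-2$. Put $D=\{\cdot,F_2\}$ and $P=\{D^{N-2}F_1,F_3\}$. There are $\mathbf F$ and $c,C>0$ such that for all small $\eta>0$ and all $\Lambda\ge1$, some $\mathbf F'$ satisfies*
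$$\|\mathbf F'-\mathbf F\|\le C\eta^{N-1}\Lambda^{2-N},\qquad Q_N(\mathbf F')\le C\Lambda,\qquad \max P(\mathbf F')\le\max P(\mathbf F)-c\eta^{2/3}.$$
*For $\Lambda=1$, also $Q_N(\mathbf F')\le Q_N(\mathbf F)-c\eta^{2/3}$.*

(ii) *If $\dim M\ge4$, there are $F,G$ and $c>0$ such that for all small $\varepsilon>0$, some $F'$ satisfies $\|F'-F\|\le\varepsilon$ and $\Psi(F',G)\le\Psi(F,G)-c\varepsilon^{1/3}$. The same holds for $Q_3$ in place of $\Psi$.*

Thus both exponents in Theorem A, and the exponent in Corollary B, are optimal in general. Part (ii) answers Question 1.4 of [EP2] affirmatively. We do not decide whether better exponents hold in lower dimensions, or for two functions when $N\ge4$.

Finally, we sharpen the case $N=2$ itself. At a maximum point $x$ of $P=\{F,G\}$ define a nonnegative quadratic form on $\mathbb R^2$ by
$$\Theta_x(\tau,\sigma)=-\tfrac12\operatorname{Hess}_xP(V,V),\qquad V=\tau X_F+\sigma X_G.$$
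Let $\kappa(\Theta)$ be the largest $\delta$ such that
$$\int_\Pi(\delta-\Theta)_+\le\operatorname{perimeter}(\Pi)$$
for every axis-parallel rectangle $\Pi\subset\mathbb R^2$.

**Theorem D.** *Let $\{F,G\}\not\equiv0$. At every global maximum point $x$ of $\{F,G\}$,*
$$\limsup_{\varepsilon\to0}\varepsilon^{-2/3}\Upsilon(\varepsilon)\le\kappa(\Theta_x)\le\big(\tfrac92\Delta(x)\big)^{1/3}.$$
*If all global maximum points are nondegenerate, then*
$$\lim_{\varepsilon\to0}\varepsilon^{-2/3}\Upsilon(\varepsilon)=\min_x\kappa(\Theta_x).$$
*The constant $(9/2)^{1/3}\approx1.65$ is optimal on every $M$.*

The strategy of [EP2] requires a product of flows whose Hofer length is tightly controlled by the bracket in question. We avoid this requirement. A bound on $Q_N$ forces the *flows* of all shorter brackets to converge in Hofer's metric (Proposition 2), and constants do not matter in that step. A tight estimate is then needed only for the outermost bracket.

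## 2. Hofer geometry

Let $\mathcal H$ consist of the functions of zero mean if $M$ is closed, and of all compactly supported functions if $M$ is open. Normalizing functions does not change their brackets. We work in the universal cover of the compactly supported Hamiltonian group, and write $\psi_H^t$ for the flow of $H$.

Suppose $H_t,K_t\in\mathcal H$ generate paths $\phi_t,\psi_t$ with endpoints $\phi,\psi$. Then $\phi_t\psi_t$, $\phi_t^{-1}\psi_t$ and $g^{-1}\phi_tg$ are generated by
$$H_t+K_t\circ\phi_t^{-1},\qquad(K_t-H_t)\circ\phi_t,\qquad H_t\circ g,$$
respectively. Let $\rho(\phi)$ be the infimum of $\int\max H_t\,dt$ over Hamiltonians in $\mathcal H$ generating $\phi$. Let $d(\phi,\psi)$ be the infimum of $\int\|H_t\|\,dt$ over those generating $\phi^{-1}\psi$. Then $\rho$ is subadditive and conjugation invariant, $d$ is a bi-invariant pseudometric, and
$$\rho(\psi)-\rho(\phi)\le\int\max(K_t-H_t)\,dt,\qquad|\rho(\psi)-\rho(\phi)|\le d(\phi,\psi)\le\int\|K_t-H_t\|\,dt.\tag{1}$$

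We use two published theorems.

**(M)** (McDuff [M1, Prop. 1.5], [M2, Prop. 1.7].) Suppose $M$ is closed, or is a relatively compact open subset of an open symplectic manifold. For each $H\in\mathcal H$, we have $\rho(\psi_H^t)=t\max H$ for all small $t>0$.

**(LM)** (Lalonde–McDuff [LM].) On any $M$, a Hamiltonian diffeomorphism that displaces a symplectic ball of capacity $a$ has Hofer norm at least $a/2$. Hence its lifts have $d$-distance at least $a/4$ from the identity.

Whenever (M) is used and $M$ is open, we replace $M$ by $U$.

Call a planar domain *admissible* if it has the form
$$E=\{\tau_0\le\tau\le\tau_1,\ h_-(\tau)\le\sigma\le h_+(\tau)\}$$
with $h_-<h_+$ smooth. Write $|E|$ for its area and $\ell(E)=\oint_{\partial E}(|d\tau|+|d\sigma|)$. For $A,B\in\mathcal H$, let $\operatorname{hol}_E(A,B)$ be the element generated by $\dot\tau A+\dot\sigma B$ as $(\tau,\sigma)$ runs clockwise around $\partial E$ from the lower left corner.

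The next lemma refines the commutator estimates of [EP1, Lemma 2.2] and [EP2, §3.2].

**Lemma 1.** *Let $P=\{A,B\}$ attain its maximum at $x$, and define $\Theta_x$ using $A,B$. Then:*

(a) $\rho(\operatorname{hol}_E(A,B))\le|E|\max P$;

(b) $\rho(\operatorname{hol}_E(tA,tB))\ge t^2|E|\max P-t^4\int_E\Theta_x-o(t^4)$ *as $t\to0^+$.*

*Proof.* Let $\alpha_\pm^\tau$ be the flow of $A\circ\psi_B^{h_\pm(\tau)}$, starting from the identity at $\tau=\tau_0$. The path $\psi_B^{h_\pm(\tau)}\alpha_\pm^\tau\psi_B^{-h_\pm(\tau_0)}$ is generated by $A+h_\pm'(\tau)B$. Multiplying the contributions of the four sides of $E$ gives
$$\operatorname{hol}_E(A,B)=\psi_B^{h_-(\tau_0)}\,(\alpha_-^{\tau_1})^{-1}\alpha_+^{\tau_1}\,\psi_B^{-h_-(\tau_0)}.$$
The path $(\alpha_-^\tau)^{-1}\alpha_+^\tau$ is generated by
$$\big(A\circ\psi_B^{h_+(\tau)}-A\circ\psi_B^{h_-(\tau)}\big)\circ\alpha_-^\tau=\int_{h_-(\tau)}^{h_+(\tau)}P\circ\psi_B^\sigma\circ\alpha_-^\tau\,d\sigma.$$
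This proves (a).

For (b), replace $A,B$ by $tA,tB$, so that $\alpha_-^\tau$ now depends on $t$, and conjugate by $\psi_A^{t\tau_0}$. A conjugate of $\operatorname{hol}_E(tA,tB)$ is then generated by
$$t^2\int_{h_-(\tau)}^{h_+(\tau)}P\circ\chi\,d\sigma,\qquad\chi=\chi_{t,\tau,\sigma}=\psi_B^{t\sigma}\alpha_-^\tau\psi_A^{t\tau_0}.$$
At $t=0$ we have $\chi=\mathrm{id}$ and $\partial_t\chi=\tau X_A+\sigma X_B$. Since $dP(x)=0$, uniformly on $E$,
$$P(\chi x)=P(x)-t^2\Theta_x(\tau,\sigma)+O(t^3),\qquad\|P\circ\chi-P\|_{C^1}=O(t).\tag{2}$$

Let $r(y)=\min(1,\operatorname{dist}(x,y))$ for some Riemannian metric. Choose $Z\in\mathcal H$ with $Z\le Z(x)-r^2$; a suitable normalized bump function will do. For $L>0$ put $H=P+LZ$, which is maximal at $x$. By (2) there is $C_0$, independent of $L$, such that
$$H-P\circ\chi\le H(x)-P(\chi x)+C_0tr-Lr^2\le H(x)-P(\chi x)+\frac{C_0^2t^2}{4L}.$$
The Hamiltonian $t^2(h_+(\tau)-h_-(\tau))H$ generates $\psi_H^{t^2|E|}$. So (M) and (1) give, for small $t$,
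$$t^2|E|H(x)-\rho(\operatorname{hol}_E(tA,tB))\le t^2\int_E\max(H-P\circ\chi).$$
Hence
$$\rho(\operatorname{hol}_E(tA,tB))\ge t^2\int_EP(\chi x)-\frac{C_0^2|E|\,t^4}{4L}.$$
Since $L$ is arbitrary, (b) follows from (2). ∎

## 3. Proof of Theorem A

**Proposition 2.** *Let $R$ be a homogeneous Lie polynomial of degree $r\le N-1$, and let $\varepsilon,\Lambda>0$. Suppose that $\mathbf F,\mathbf F'\in\mathcal H^k$ satisfy $\|\mathbf F-\mathbf F'\|\le\varepsilon$ and $Q_N(\mathbf F),Q_N(\mathbf F')\le\Lambda$. Put $s=(\varepsilon/\Lambda)^{1/(N-1)}$. Then*
$$d\big(\psi^t_{R(\mathbf F)},\psi^t_{R(\mathbf F')}\big)\le Ct\Lambda s^{N-r}\qquad\text{for all }t\ge s^r,$$
*where $C$ depends only on $R,N,k$.*

*Proof.* **Step 1: a word.** Work in the free associative algebra on $\xi_1,\dots,\xi_k$ modulo terms of degree $\ge N$. The $\xi_i$ generate the free nilpotent Lie algebra $\mathfrak n$ of step $N-1$.

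The elements $e^{a\xi_i}$, $a\in\mathbb R$, generate the group $\exp\mathfrak n$. Indeed, iterated group commutators give $\exp(cT+\text{higher terms})$ for every monomial $T$ and real $c$. Multiplying by such elements reduces any element of $\exp\mathfrak n$ to $1$, one degree at a time.

Write $e^R$ as a product of these generators and substitute $\xi_i\mapsto\sigma\xi_i$:
$$W(\sigma):=e^{\sigma a_1\xi_{i_1}}\cdots e^{\sigma a_l\xi_{i_l}}=e^{\sigma^rR}.$$
Computing $W'W^{-1}$ gives the following identity in $\mathfrak n$:
$$\sum_ja_j\,e^{\sigma a_1\operatorname{ad}\xi_{i_1}}\cdots e^{\sigma a_{j-1}\operatorname{ad}\xi_{i_{j-1}}}\xi_{i_j}=r\sigma^{r-1}R.\tag{3}$$

**Step 2: its Hamiltonian.** This step follows the remainder estimate for symplectic integrators in [EPR, §2]. Put
$$w_\sigma(\mathbf F)=\psi_{F_{i_1}}^{\sigma a_1}\cdots\psi_{F_{i_l}}^{\sigma a_l},\qquad V_jf=f\circ\psi_{F_{i_j}}^{-\sigma a_j}.$$
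The path $\sigma\mapsto w_\sigma(\mathbf F)$ is generated by $K_\sigma=\sum_ja_jV_1\cdots V_{j-1}F_{i_j}$.

Write $\operatorname{ad}_F=\{F,\cdot\}$. For a monomial $T$ of degree $e<N$, Taylor's formula along the flow gives
$$\Big\|V_jT(\mathbf F)-\sum_{n<N-e}\frac{(\sigma a_j)^n}{n!}\operatorname{ad}_{F_{i_j}}^nT(\mathbf F)\Big\|\le|\sigma a_j|^{N-e}Q_N(\mathbf F).$$
Expand each term of $K_\sigma$ from the inside out. A monomial of degree $e$ always carries the factor $\sigma^{e-1}$, so each remainder has norm at most $C\sigma^{N-1}Q_N(\mathbf F)$. The remaining operators $V_j$ preserve its norm. The polynomial part is the left side of (3), evaluated at $\mathbf F$. Thus
$$\|K_\sigma-r\sigma^{r-1}R(\mathbf F)\|\le C\sigma^{N-1}Q_N(\mathbf F),$$
and by (1),
$$d\big(w_\sigma(\mathbf F),\psi_{R(\mathbf F)}^{\sigma^r}\big)\le C\Lambda\sigma^N.$$
The same holds for $\mathbf F'$.

**Step 3: iteration.** Bi-invariance and (1) give $d(w_\sigma(\mathbf F),w_\sigma(\mathbf F'))\le C\varepsilon\sigma$. So for $0<\sigma\le s$,
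$$d\big(\psi^{\sigma^r}_{R(\mathbf F)},\psi^{\sigma^r}_{R(\mathbf F')}\big)\le C(\varepsilon s+\Lambda s^N)=2C\Lambda s^N.$$
Take $n=\lceil t/s^r\rceil\le2t/s^r$ and $\sigma^r=t/n$. The inequality $d(\phi^n,\psi^n)\le n\,d(\phi,\psi)$ finishes the proof. ∎

*Proof of Theorem A.* Normalize all functions; this at most doubles $\|\mathbf F'-\mathbf F\|$. Put
$$\varepsilon=\|\mathbf F'-\mathbf F\|,\qquad\Lambda=1+Q_N(\mathbf F)+Q_N(\mathbf F'),\qquad\eta=\Lambda s=(\varepsilon\Lambda^{N-2})^{1/(N-1)}.$$
Let $A=R(\mathbf F)$, $B=S(\mathbf F)$, $A'=R(\mathbf F')$ and $B'=S(\mathbf F')$. It suffices to prove
$$\max\{A',B'\}\ge\max\{A,B\}-C\eta^{2/3}.\tag{4}$$
Brackets have zero integral, so their maxima are nonnegative. We may therefore assume that $\max\{A,B\}>0$ and that $\eta>0$ is small.

Put $t=\eta^{1/3}$. Since $s\le\eta\le t\le1$, Proposition 2 gives
$$d(\psi_A^t,\psi_{A'}^t)\le C\eta t,\qquad d(\psi_B^t,\psi_{B'}^t)\le C\eta t.\tag{5}$$
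For the unit square $E$ we have $\operatorname{hol}_E(tA,tB)=\psi_A^{-t}\psi_B^{-t}\psi_A^t\psi_B^t$. Lemma 1 and (5) now give
$$\begin{aligned}t^2\max\{A',B'\}&\ge\rho(\operatorname{hol}_E(tA',tB'))\ge\rho(\operatorname{hol}_E(tA,tB))-C\eta t\\&\ge t^2\max\{A,B\}-Ct^4-C\eta t.\end{aligned}$$
This is (4).

It remains to remove the restriction on supports when $\deg R=1$. Estimate (5) did not use that restriction, and now $\|A'-A\|\le C\varepsilon\le C\eta$. We replace Lemma 1 by Buhovsky's displacement argument [B].

At a maximum point $x$ of $\{A,B\}$ we have $dA(x)\ne0$. Choose Darboux coordinates centred at $x$ whose first coordinate is $A-A(x)$. Let $\Omega$ be the box with half-width $L\eta$ in this coordinate and $Lt$ in the others. It contains a symplectic ball of capacity $L^2\eta t$.

For a large fixed $L$, (LM) and (5) show that $\psi_B^{-t}\psi_{B'}^t$ does not displace $\Omega$. So $\psi_B^ty=\psi_{B'}^ty'$ for some $y,y'\in\Omega$. Then
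$$\begin{aligned}t\max\{A',B'\}&\ge A'(\psi^t_{B'}y')-A'(y')\ge A(\psi_B^ty)-A(y)-C\eta\\&\ge t\big(\max\{A,B\}-Ct^2\big)-C\eta.\end{aligned}$$
The last step holds because the $B$-trajectory of $y$ stays within $O(t)$ of the maximum point $x$. This is (4) again. ∎

## 4. Proof of Theorem D

Put $P=\{F,G\}$ and $t=\varepsilon^{1/3}$.

### Upper bound

Let $\delta>\kappa(\Theta_x)$. Some rectangle $\Pi$ satisfies $\int_\Pi(\delta-\Theta_x)_+>\operatorname{perimeter}(\Pi)$. Approximate the convex set $\Pi\cap\{\Theta_x\le\delta\}$ from inside by a convex admissible domain $E$. Convexity gives $\ell(E)\le\operatorname{perimeter}(\Pi)$, so we can arrange
$$\int_E\Theta_x+\ell(E)<\delta|E|.$$

Let $F',G'$ be $\varepsilon$-close to $F,G$, and normalize all four functions. The first inequality in (1) gives
$$\rho(\operatorname{hol}_E(tF,tG))\le\rho(\operatorname{hol}_E(tF',tG'))+\varepsilon t\,\ell(E).$$
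The normalizing constants contribute nothing, because $\oint d\tau=\oint d\sigma=0$. Since $\varepsilon t=t^4$, Lemma 1 yields
$$|E|\big(\max P-\max\{F',G'\}\big)\le t^2\Big(\int_E\Theta_x+\ell(E)+o(1)\Big),$$
uniformly in $F',G'$. Hence $\limsup\varepsilon^{-2/3}\Upsilon\le\delta$.

### Lower bound

The following lemma is an instance of the standard continuous max-flow/min-cut duality.

**Lemma 3.** *If $\Theta$ is positive definite and $\delta<\kappa(\Theta)$, there is a smooth compactly supported vector field $v$ on $\mathbb R^2$ with $|v_1|,|v_2|\le1$ and $\operatorname{div}v\ge\delta-\Theta$.*

*Proof.* Put $f=\kappa(\Theta)-\Theta$. If $E$ is a bounded connected smooth domain with bounding rectangle $\Pi$, then
$$\int_Ef\le\int_\Pi f_+\le\operatorname{perimeter}(\Pi)\le\ell(E).$$
Apply this to the components of the regular superlevel sets of a function $0\le\varphi\in C_c^\infty(\mathbb R^2)$. The coarea formula gives $\int f\varphi\le\|\nabla\varphi\|_1$, where $\|\zeta\|_1=\int(|\zeta_1|+|\zeta_2|)$.

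Consequently
$$\pi(\zeta)=\inf_{0\le\varphi\in C_c^\infty}\Big(\|\zeta-\nabla\varphi\|_1-\int f\varphi\Big)$$
is a sublinear functional on $L^1(\mathbb R^2;\mathbb R^2)$ with $|\pi(\zeta)|\le\|\zeta\|_1$. By Hahn–Banach it dominates a linear functional. This functional is a measurable field $v$ with $|v_i|\le1$ and $\int v\cdot\nabla\varphi\le-\int f\varphi$ for all $\varphi\ge0$. That is, $\operatorname{div}v\ge f$ as distributions.

Convolution with a narrow even mollifier changes $\Theta$ only by a small constant. So we may assume that $v$ is smooth and $\operatorname{div}v\ge\delta'-\Theta$ for some $\delta'>\delta$. Finally, multiply $v$ by a cutoff that equals $1$ on $\{\Theta\le\delta'\}$ and has sufficiently small gradient. ∎

Suppose all maximum points are nondegenerate, so that there are finitely many. Let $\delta<\min_x\kappa(\Theta_x)$. At each maximum point $x$, the vectors $X_F,X_G$ are independent because $P(x)>0$. Thus $\Theta_x$ is positive definite.

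Choose coordinates $w=(\tau,\sigma,z)$ centred at $x$, not necessarily symplectic, with $\partial_\tau=X_F$ and $\partial_\sigma=X_G$ at $x$, and with
$$P=\max P-\Theta_x(\tau,\sigma)-|z|^2+O(|w|^3).$$
Take $v$ from Lemma 3, and a cutoff $0\le\chi(z)\le1$ equal to $1$ on $\{|z|^2\le\delta\}$. Near each $x$ set
$$F'=F-\varepsilon(\chi v_2)(w/t),\qquad G'=G+\varepsilon(\chi v_1)(w/t).$$
For $|w|\le Lt$, with $L$ fixed,
$$\{F',G'\}=\max P-t^2\big(\Theta_x+|z|^2+\chi\operatorname{div}v\big)(w/t)+O(t^3).$$
The expression in parentheses is at least $\chi\delta+|z|^2\ge\delta$. If $L$ is large, then outside these balls $\{F',G'\}=P\le\max P-\delta t^2$. Hence $\liminf\varepsilon^{-2/3}\Upsilon\ge\delta$.

### The constant

Write $\Theta_x=\frac12(a\tau^2+2c\tau\sigma+b\sigma^2)$, so that $\Delta=a+b$. A centred square of side $L$ gives $\kappa\le\Delta L^2/24+4/L$. The infimum over $L$ is $(9\Delta/2)^{1/3}$.

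Now suppose $c=0$ and $a=b>0$. Put $\delta_1=(9a/8)^{1/3}$, so that $\int_{\mathbb R}(\delta_1-a\tau^2/2)_+\,d\tau=2$. Integrating
$$(2\delta_1-\Theta_x)_+\le(\delta_1-a\tau^2/2)_++(\delta_1-a\sigma^2/2)_+$$
over rectangles gives $\kappa\ge2\delta_1=(9\Delta/2)^{1/3}$.

This case occurs on every $M$. Take a pair whose bracket has a unique nondegenerate maximum (see §5.1). An $SL_2(\mathbb R)$ change of $(F,G)$ preserves the bracket, and a suitable one makes $\Theta_x$ round. ∎

## 5. Proof of Theorem C

The oscillations below are modelled on Polterovich's example (see [B, §1.2]) and on [EP2, §4]. The new point is to choose the phases so that all brackets of degree $N$ stay controlled.

### 5.1. Preliminaries

We work on $\mathbb R^{2n}$ with coordinates $w=(p,q,z)$, where $z=(x_i,y_i)_{0\le i\le n-2}$, and
$$\{f,g\}=f_pg_q-f_qg_p+\sum_i(f_{x_i}g_{y_i}-f_{y_i}g_{x_i}).$$
The map $f\mapsto t^2f(\cdot/t)$ preserves brackets and multiplies norms by $t^2$. So compactly supported examples can be moved into a Darboux chart of $M$.

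A *peak* is a compactly supported function $f$ with $f(0)=1$, with $|f|<1$ elsewhere, and with negative definite Hessian at $0$. A product of peaks in separate variables is a peak. So is a peak plus a small multiple of a compactly supported function that vanishes near $0$.

For each $j\ge1$ there is $\beta_j\in C_c^\infty(\mathbb R)$, vanishing to order $j$ at $0$, such that $\beta_j^{(j)}$ is a peak. To see this, choose $\zeta_0,\dots,\zeta_{j-1}\in C_c^\infty(1,2)$ dual to $1,\tau,\dots,\tau^{j-1}$. Start with any peak, and kill its first $j$ moments on each half-line by adding fixed multiples of $L^{-i-1}\zeta_i(\pm\tau/L)$, with $L$ large. Then integrate $j$ times from $0$.

For example, let $h(q,z)$ be a peak, $F=\beta_1(p)h$, and $G=q$ near $\operatorname{supp}F$. Then $\{F,G\}$ is a peak, as needed in §4.

Our perturbations are supported in $\{|w|\le u\}$, where $u\to0$. We write $W=w/u$.

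**Lemma 4.** *Let $P$ be a peak with $P\le1-2c_0|w|^2$ near $0$, where $c_0>0$. Suppose that $P'=P$ for $|w|\ge u$, and that for $|w|\le u$,*
$$|P'-P-\delta u^2\mathcal E|\le c_0|w|^2+o(u^2),$$
*where $\mathcal E$ is uniformly bounded and $\mathcal E\le-e_0+L|W|$ with $e_0,L>0$. If $0<\delta\le2c_0e_0/L^2$, then there is $c>0$ such that $\|P'\|\le1-cu^2$ for small $u$.*

*Proof.* Outside the ball this holds because $P$ is a peak. Inside, $P'>0$ for small $u$, and
$$P'\le1+u^2\big(-c_0|W|^2+\delta L|W|-\delta e_0+o(1)\big)\le1-u^2\big(\delta e_0/2-o(1)\big).\qquad∎$$

### 5.2. Proof of (i)

**The functions.** Put $m=N-2$, so that $1\le m\le n-1$. Let $h(z)$ be a peak equal to $1-|z|^2$ near $0$. Adding a small multiple of a cutoff to $\beta_m$ gives a function $\beta$ such that $\beta(0)\ne0$ and $\beta^{(m)}$ is a peak. Let $\chi(q,z)$ be a cutoff equal to $1$ near $0$, and set
$$F_1=\beta_1(p)\Big(\beta(q)h(z)+\lambda\chi(q,z)\sum_{i<m}x_iq^i\Big).$$
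Let $F_2=-p$ and $F_3=q$ on a large ball containing $\operatorname{supp}F_1$, and let any further $F_i$ vanish. Then
$$R:=D^mF_1=\partial_q^mF_1,\qquad P=\partial_pR.$$
Fix $\lambda>0$ so small that $P$ is a peak.

**Parameters.** Let $0<\delta\le1$ be a constant to be chosen later. Put
$$\eta=\delta u^3,\qquad s=\eta/\Lambda,\qquad\varepsilon=\eta s^m=\eta^{N-1}\Lambda^{2-N}.$$
Thus $s\le\eta\le u$. Cut the ball $\{|w|\le u\}$ into the slabs $S_j=\{js\le q\le(j+1)s\}$. All estimates below are uniform in $\Lambda\ge1$ and in $j$.

**Phases.** Write the Taylor polynomial of $\beta$ at $js$, of degree $m-1$, as $\sum_{i<m}c_iq^i$. Define
$$\Phi_j(z)=\lambda\,c\cdot x-(c\cdot x)^2-(c\cdot y)^2,\qquad Y_j=\{\cdot,\Phi_j\}.$$
Near $0$ we have $Y_jx_i=-2c_i(c\cdot y)$ and $Y_jh=2\lambda(c\cdot y)$. So $Y_j$ kills $p$, $q$ and each $\lambda x_i+c_ih$. Therefore
$$Y_jF_1=\beta_1(p)\Big(\beta(q)-\sum c_iq^i\Big)Y_jh,\qquad Y_jF_2=Y_jF_3=0.$$
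In particular, $Y_jF_1$ is divisible by $(q-js)^m$.

The field $Y_j$ is a derivation of the Poisson bracket, and taking a bracket loses at most one power of $q-js$. By induction, for every monomial $T$ of degree $r\le N-1$,
$$Y_jT(\mathbf F)=(q-js)^{N-1-r}\,T_j\quad\text{near }0,\tag{6}$$
where the functions $T_j$ are uniformly bounded in $C^\infty$.

On the ball $\{|w|\le u\}$ we also have
$$Y_jR=\beta_1(p)\beta^{(m)}(q)Y_jh=O(|w|^2),\qquad Y_j=Y+O(u).\tag{7}$$
Here $Y=Y_0(0)$ is a constant vector in the $z$-directions. It is nonzero because $\beta(0)\neq0$.

**The perturbation.** Choose $a(W),b(W)$ supported in the open unit ball such that, at $W=0$,
$$a=1,\qquad a_p=0,\qquad\partial_Ya=1,\qquad b_p=1,\qquad\partial_Yb=0.$$
Let $g\not\equiv0$ be smooth, $1$-periodic and zero near the integers. Put $\gamma=g^{(m)}$ and $e_0=\int_0^1\gamma^2>0$. Choose a periodic function $\mu$ with $\mu^{(m)}=\gamma^2-e_0$.

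On $S_j$ put $\theta=q/s-j$ and $\varphi=\Phi_j/\varepsilon$, and define
$$\begin{aligned}F_1'&=F_1+\varepsilon\big(a(W)g(\theta)\cos\varphi+b(W)\mu(\theta)\big),\\F_3'&=F_3-\varepsilon\,a(W)\gamma(\theta)\sin\varphi.\end{aligned}$$
Leave the other functions unchanged. The terms containing $\varphi$ vanish near the walls between slabs, so $\mathbf F'$ is smooth. Clearly $\|\mathbf F'-\mathbf F\|\le C\varepsilon$.

**The bound on $Q_N$.** Let $\mathcal B$ be the class of families of functions on the slabs of the form $f(W,\theta,\varphi)$, with $f$ periodic in $\varphi$ and uniformly bounded in $C^\infty$. Since $\{q,\Phi_j\}=0$, the chain rule gives, for a fixed smooth function $H$ and $f,\tilde f\in\mathcal B$,
$$\{H,f\}\in\varepsilon^{-1}f_\varphi\,Y_jH+s^{-1}\mathcal B,\tag{8}$$
$$\{f,\tilde f\}\in(u\varepsilon)^{-1}\big(\tilde f_\varphi\,\partial_{Y_j}f-f_\varphi\,\partial_{Y_j}\tilde f\big)+(us)^{-1}\mathcal B\ \subset\ (u\varepsilon)^{-1}\mathcal B.\tag{9}$$
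Here $\partial_{Y_j}$ differentiates in the variable $W$.

Let $T$ have degree $r\le N-1$. We have $\varepsilon^{-1}s^{N-1-r}=s^{1-r}/\eta\le s^{-r}$. So (6) and (8) give
$$\{T(\mathbf F),\mathcal B\}\subset s^{-r}\mathcal B.\tag{10}$$

We claim that for every monomial $T$ of degree $r\le N$,
$$T(\mathbf F')-T(\mathbf F)\in\eta s^{N-1-r}\mathcal B.$$
This is clear for $r=1$. For $T=\{T_1,T_2\}$, expand the difference and use induction. The two linear terms lie in the stated class by (10). By (9), the quadratic term lies in
$$\frac{\eta^2s^{2N-2-r}}{u\varepsilon}\,\mathcal B=\frac su\,\eta s^{N-1-r}\mathcal B.$$
This proves the claim. Taking $r=N$ gives $Q_N(\mathbf F')\le C\Lambda$.

**The decrease of $P$.** Write $R'=\partial_q^mF_1'$. Then $R'-R\in\eta f+\eta\frac su\mathcal B$ and $F_3'=q+\varepsilon e$, where
$$f=a\gamma\cos\varphi+b(\gamma^2-e_0),\qquad e=-a\gamma\sin\varphi.$$
We expand
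$$P(\mathbf F')=P+\partial_p(R'-R)+\varepsilon\{R,e\}+\varepsilon\{R'-R,e\}.$$
Now use (7)–(9), together with $\eta/u=\delta u^2$, $s/u\le u^2$ and $\varepsilon/s\le u^3$. This gives
$$P(\mathbf F')=P+e_\varphi Y_jR+\delta u^2\mathcal E+O(u^3),$$
where
$$\begin{aligned}\mathcal E&=f_p+e_\varphi\,\partial_Yf-f_\varphi\,\partial_Ye\\&=a_p\gamma\cos\varphi+b_p(\gamma^2-e_0)-\gamma^2a\,\partial_Ya-a\gamma(\gamma^2-e_0)(\partial_Yb)\cos\varphi.\end{aligned}$$
At $W=0$ we have $\mathcal E=-e_0$ for all $\theta,\varphi$. Hence $\mathcal E\le-e_0+L|W|$, with $L$ independent of $\delta$.

By (7), we can first scale $g$ down so that $|e_\varphi Y_jR|\le c_0|w|^2$. We then fix $\delta$ as in Lemma 4, and obtain
$$\|P(\mathbf F')\|\le1-c\eta^{2/3}.$$

**The decrease of $Q_N$.** Let $\Lambda=1$, so that all monomials of degree $N$ are bounded by a constant $C_1$ on both $\mathbf F$ and $\mathbf F'$. Let $T$ be a monomial of degree $N$ that is not a multiple of $P$ and does not vanish on all tuples. We find an auxiliary tuple on which $\|P\|\le\frac12$ and $\|T\|>C_1$.

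- Suppose $T$ and $P$ have different multidegrees. These are then linearly independent, since both have total degree $N$. Take any tuple with $T\ne0$, and rescale its components so that $T$ grows while $P$ shrinks.
- Suppose they have the same multidegree. Since $D$ is a derivation, $T=\sum_{i=0}^mt_i\{D^iF_1,D^{m-i}F_3\}$, with $t_i\ne0$ for some $i<m$. Take $F_3=y_0q^{m-i}$ near $0$, and take $F_1=Kx_0q^i$ and $F_2=-p$ near $\operatorname{supp}F_3$. Then $P\equiv0$ and $T(0)=Kt_i\,i!\,(m-i)!$. Choose $K$ large.

Add disjointly supported translates of these finitely many tuples to both $\mathbf F$ and $\mathbf F'$. Each such $\|T\|$ is now the same for $\mathbf F$ and $\mathbf F'$, while $\|P\|$ still drops by at least $c\eta^{2/3}$. The earlier estimates persist with a larger $C$. This proves (i). ∎

### 5.3. Proof of (ii)

Write $x=x_0$ and $y=y_0$. Let $h(q,z)$ be a peak and let $\chi(w)$ be a cutoff equal to $1$ near $0$. Put
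$$G=\beta_2(p)h(q,z)+\lambda\chi(w)\,p,$$
and let $F=q$ near $\operatorname{supp}G$. For a small fixed $\lambda>0$, the function $P=\{\{G,F\},F\}=G_{pp}$ is a peak. Near the origin $G_p=\lambda+O(|w|)$, and $G_x$ vanishes to third order at $0$.

Put
$$\eta=\delta u^3,\qquad\varepsilon=\eta^2,\qquad\varphi=\frac{y+\eta q}{\varepsilon},\qquad Y=\{\cdot,y+\eta q\}=\partial_x+\eta\partial_p.$$
Choose $a(W)$ supported in the unit ball, with $\|a\|_{C^1}\le1$, $a_p(0)=0$ and $a(0)a_x(0)<0$. Set
$$F'=F+\varepsilon a(W)\sin\varphi,\qquad v=a\cos\varphi.$$
Let $\mathcal B$ now consist of functions of $(W,\varphi)$ only. Formulas (8) and (9) then hold with $Y$ in place of $Y_j$ and $u$ in place of $s$. On $\{|w|\le u\}$ they give
$$H':=\{G,F'\}\in G_p+v\,YG+\tfrac\varepsilon u\mathcal B,\qquad\{\mathcal B,F'\}\subset u^{-1}\mathcal B,$$
$$\{v,F'\}=u^{-1}\big(a_p\cos\varphi+aa_x+O(\eta)\big).$$
Hence
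$$P':=\{H',F'\}=P+v\,YG_p+v\{YG,F'\}+(YG)\{v,F'\}+O(\varepsilon/u^2).$$
We have $YG=\lambda\eta+O(|w|^3)+O(\eta u)$. Both $YG_p$ and $\nabla(YG)$ are $O(|w|^2+\eta)$, and $\nabla F'$ is bounded. Therefore
$$P'=P+\delta u^2\lambda(a_p\cos\varphi+aa_x)+O\big(\|a\|_{C^1}|w|^2\big)+O(u^3).$$
The constant in the first error term is independent of $a$ and $\delta$. Scale $a$ down, and then fix $\delta$ as in Lemma 4. We obtain $\|P'\|\le1-c\varepsilon^{1/3}$.

The other double bracket stays bounded. With $\delta$ fixed we have $YG\in\eta\mathcal B$, so $H'-G_p\in\eta\mathcal B$. By (8),
$$\{H',G\}=\{G_p,G\}+O(\eta^2/\varepsilon)+O(\eta/u)=O(1).$$

Replace $G$ by $-G$, so that $P=\{\{F,G\},F\}$. Take a pair $F_0,G_0$, supported away from $F$ and $G$, with $\{\{F_0,G_0\},G_0\}\not\equiv0$. Add $(\tau F_0,\tau^{-1}G_0)$ to both $(F,G)$ and $(F',G)$, with $\tau>0$ small and fixed.

On the added piece, the first double bracket is $O(\tau)$, while the second has maximum of order $\tau^{-1}$. So the maximum and the norm of the second bracket are unaffected by the perturbation. Those of the first drop by at least $c\varepsilon^{1/3}$. This proves (ii). ∎
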